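\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\proofstep}[1]{\medbreak\noindent\textit{#1.}}

\title{Complete convergence for the Bolker--Pacala dynamics\\
with convex competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bolker--Pacala process, or spatial logistic model, on $\R^d$
when the competition energy is convex in the population measure.
At large carrying capacity we prove that it has exactly one stationary law
not charging the empty state, and that every initial state converges to a
mixture of this law and the empty state. The convergence is exponential from
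well populated states. Competition may have a much longer range than dispersal.
Convexity gives exponential relaxation of the mean field flow, and of the
particles up to a small error. A change of measure removes this error on
tori of logarithmic size, and the resulting couplings are glued together
in the whole space.
\end{abstract}

\tableofcontents

\section{Introduction}

The model of Bolker and Pacala \cite{BP} is a standard description of a
spatial population regulated by competition. Individuals scatter offspring
around themselves and die faster when they have many neighbors.
Whether such a population settles into a unique equilibrium is a basic
question, present since the first mathematical studies \cite{E,FM}.
It is difficult because the process is neither monotone nor reversible.
To our knowledge it has remained open in the continuum for every choice of
kernels with positive natural mortality. We answer it at large density for
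all positive definite competition kernels of finite range.
Our starting point is an idea of Chen, Lin, Ren and Wang \cite{CLRW}:
\emph{functional convexity} of an interaction can replace its smallness.

\subsection{Settings and main results}

A population is a counting measure $\eta$ on $\R^d$.
Given a dispersal kernel $b$, a competition kernel $a$, a mortality $m$
and a carrying capacity $K$,
\begin{equation}\label{eq:rates}
\begin{aligned}
&\text{an individual is born in $dx$ at rate }(b*\eta)(x)\,dx,\\
&\text{the individual at $x$ dies at rate }
m+\frac1K\sum_{y\in\eta,\,y\ne x}a(x-y).
\end{aligned}
\end{equation}
We assume that
\begin{itemize}
\item the kernels are even, Lipschitz and of finite range, and births
outweigh natural deaths;
\item the energy $u\mapsto\iint a(x-y)\,u(dx)u(dy)$ is convex.
\end{itemize}
For all large $K$ and in every dimension, we obtain that
\begin{itemize}
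\item there is a unique nontrivial stationary law $\nu$;
\item from any initial state, the law of the process converges to a mixture
of $\nu$ and the empty state;
\item from a well populated state, it converges to $\nu$ exponentially fast.
\end{itemize}

\subsection{Related works}

\paragraph{Survival.}
Fournier and M\'el\'eard \cite{FM} derived the mean field limit.
They also found a Poisson stationary law in the special case where $m=0$
and $a$ is proportional to $b$. Etheridge \cite{E} proved survival for
superprocess and stepping stone versions. Maillard and Penington \cite{MP}
proved survival and a shape theorem at large density for a version with
very general competition kernels. These survival results do not identify
the long-time law.

\paragraph{Convergence.}
Hutzenthaler and Wakolbinger \cite{HW} treat lattice diffusions with on-site
competition, using monotonicity and duality. The closest result to ours is
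the complete convergence theorem of Birkner and Depperschmidt \cite{BD};
see also \cite{BCCGO}. It concerns a lattice model in discrete time, in which
competition between different sites is weak compared with on-site competition.
No such dominance is available in the continuum.
From \cite{BD}, and from the block arguments of Durrett \cite{D84,D92}
behind it, we take the plan of tracing a disagreement backward through
an oriented percolation.

\paragraph{Positive definite kernels.}
The sign of the Fourier transform of $a$ is known to govern pattern formation
\cite{PLH,BNPR}. The entropy of Lemma \ref{lem:mf} is the classical
Lyapunov function of Volterra, used for nonlocal competition in \cite{JR}.
Lemma \ref{lem:inv} is a form of the persistence property of \cite{HR}.
For reversible birth and death dynamics, positive definiteness yields
a spectral gap and uniqueness \cite{KKO,GJMPPS}. That approach needs an
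explicit Gibbs measure.

\paragraph{Comparison to \cite{CLRW}.}
That paper studies $N$ kinetic Langevin particles in three stages.
Convexity gives exponential convergence of the mean field flow.
The particles converge at a rate uniform in $N$, up to an error of order one.
A coupling by change of measure, due to Ren and Wang \cite{RW}, then turns
closeness in a transport distance into closeness in entropy.
Sections \ref{sec:torus}, \ref{sec:sync} and \ref{sec:girs} carry this scheme
over to populations. No theorem of \cite{CLRW} is used, since our system
has infinitely many particles and no known invariant density.

\subsection{Main contributions}

\paragraph{Removing the residual error.}
Two populations driven by the same noise approach each other, but our estimate
only brings them within a polylogarithmic number of individuals.
This is far below their fluctuations, of order $\sqrt K$.
One population can therefore imitate the other at a vanishing entropy cost,
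while the remaining individuals die.

\paragraph{Passing to infinite volume.}
This coupling anticipates the future, and its cost grows with the volume.
We apply it separately in the cubes of a tiling. Disagreements then survive
only near the faces of the cubes, and $d+1$ shifted tilings remove all of them.

\subsection{Notations}

We write $|x|$ for the supremum norm, $U^\rho$ for the closed
$\rho$-neighborhood of a set $U$, and $Q_x=x+[-1,1]^d$.
For a measure $\eta$, put $[\eta]_U=\sup_{x\in U}\eta(Q_x)$, omitting $U$
when it is the whole domain. Put $w_y(x)=e^{-|x-y|}$.
For two laws on populations, $\|\mu-\mu'\|_U$ is the total variation distance
between their restrictions to $U$.
On a torus, $\|f\|_{\rm Lip}$ is the larger of the supremum and the Lipschitz
constant of $f$, and $\|\cdot\|_*$ is the dual norm on measures.

The positive constants $c,C,\gamma$ depend only on $d,a,b$ and may change
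from line to line. Those written $c_K,C_K$ may also depend on $K$.
We always take $K$ large, and call an event \emph{likely} if its
probability is at least $1-K^{-\gamma}$.

\paragraph{Organization of paper.}
Section \ref{sec:main} states the results. Section \ref{sec:torus} studies
relaxation on a torus. Section \ref{sec:coupling} builds the coupling and
proves the theorems. Three auxiliary arguments are deferred to the appendices.

\section{Assumptions and main results}\label{sec:main}

\paragraph{Assumptions.}
The kernels $a,b:\R^d\to[0,\infty)$ are even, Lipschitz and supported in $Q_0$,
and
\begin{equation}\label{eq:norm}
0<m<1,\qquad \int b=1,\qquad b(0)>0,\qquad \int a=1-m.
\end{equation}
The support and the two integrals only fix the units of length, time and
density. The convexity assumption is
\begin{equation}\label{eq:convex}
\hat a(k)=\int a(x)\cos(k\cdot x)\,dx\ge0\qquad\text{for all }k\in\R^d.
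\end{equation}
It implies $a(0)=\max a>0$. Moreover $\hat b(k)<1$ for $k\neq0$,
$\hat b$ vanishes at infinity, and $\hat a(0)>0$. Hence
\begin{equation}\label{eq:gap}
\inf_k\bigl(1-\hat b(k)+\hat a(k)\bigr)>0.
\end{equation}

\paragraph{Particle system.}
The state space $\mathcal X$ consists of the simple counting measures with
$\eta(Q_x)=O(|x|^{1/2})$ as $|x|\to\infty$.
We use a Poisson construction as in \cite{GK}.
The \emph{noise} is a unit Poisson process of points $(x,t,h)$ in
$\R^d\times\R_+\times\R_+$. Each of these points, and each initial individual,
carries a \emph{clock}: an independent unit Poisson process of points
$(t,h)$ in $\R_+\times\R_+$.
An individual is born at $(x,t)$ if $h\le b*X_{t-}(x)$.
It dies at the first later point of its clock whose height $h$ is below
its death rate. Appendix \ref{app:apriori} shows that this defines a Markov
process $X$ on $\mathcal X$. Its semigroup is denoted by $P_t$.

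The noise \emph{in $U$} consists of the points and clocks located in $U$.
For a half-open cube $B$, the process $X^B$ starts from $X_0|_B$,
uses the noise in $B$, and treats $B$ as a torus.

\paragraph{Main results.}
Call $\eta$ \emph{well populated} if $[\eta]\le2^{d+1}K$ and
$b*\eta\ge K/2$ everywhere. The lattice $K^{-1/d}\Z^d$ is an example.

\begin{thm}[Uniqueness and exponential convergence]\label{thm:1}
Assume \eqref{eq:norm} and \eqref{eq:convex}. There is $K_0=K_0(d,a,b)$
such that for $K\ge K_0$ the process has exactly one stationary law $\nu$
with $\nu(\{\emptyset\})=0$. This law is translation invariant.
For every well populated $\eta$ and every bounded $U$,
\[
\|\delta_\eta P_t-\nu\|_U\le C_{K,U}\,e^{-c_Kt},\qquad t\ge0.
\]
\end{thm}

\begin{thm}[Complete convergence]\label{thm:2}
Under the same hypotheses, for every $\eta\in\mathcal X$ there is
$p(\eta)\in[0,1]$, positive unless $\eta=\emptyset$, such that for every
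bounded $U$,
\[
\lim_{t\to\infty}
\bigl\|\delta_\eta P_t-p(\eta)\nu-(1-p(\eta))\delta_\emptyset\bigr\|_U=0.
\]
In particular every stationary law, translation invariant or not,
is a mixture of $\nu$ and $\delta_\emptyset$.
\end{thm}

Both theorems are proved in Section \ref{sec:proofs}.

\paragraph{Comments on the assumptions.}
One may take for $a$ a multiple of $\prod_i(1-|x_i|)_+$, or of $\psi*\psi$
for any even Lipschitz $\psi\ge0$ with small enough support.
No relation between $a$ and $b$ is required.
If $\hat a$ takes a negative value and dispersal is short enough, then
$1-\hat b+\hat a$ changes sign and the homogeneous mean field state is unstable.
So \eqref{eq:convex} is the exact condition for its linear stability under
all dispersal kernels. We do not treat small $K$ or kernels of infinite range.
Nor do we prove that $p(\eta)$ equals the probability of never becoming
globally extinct.

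\section{Relaxation on a torus}\label{sec:torus}

\subsection{A priori estimates}

The following two lemmas hold on $\R^d$ and on tori of integer side at least
$10$. They are proved in Appendix \ref{app:apriori}.

\begin{lem}[Population bound]\label{lem:mass}
For every set $S$ of $k$ integer points and all $t,\lambda\ge0$,
\[
\Prob\Bigl(\min_{y\in S}\sup_{t\le s\le t+1}X_s(w_y)\ge\lambda\Bigr)
\le\exp\Bigl(-c\lambda k+CKk+C\mathbf 1_{t<1}\sum_{y\in S}X_0(w_y)\Bigr).
\]
\end{lem}

\begin{lem}[Speed of influence]\label{lem:speed}
Let $U$ be bounded, $\rho\ge2$ and $A\ge1$. Let $Y,Y'$ be two processes whose
domains coincide on $U^{\rho+1}$, with the same initial state and noise in
$U^\rho$. Let $\zeta$ be the first time that $[Y]_{U^\rho}$ or $[Y']_{U^\rho}$
exceeds $AK$. The probability that they differ on $U$ before $t\wedge\zeta$
is at most
\begin{equation}\label{eq:speed}
AK\,\mathrm{vol}(U^\rho)\,e^{CAt-\rho}.
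\end{equation}
For several such pairs driven by one noise, with disjoint sets $U^\rho$,
the probability that all these events occur is at most the product of the bounds.
\end{lem}

Fix $A_*\ge3$ such that $[\eta]\le2^{d+1}K$ implies $\eta(w_y)\le A_*K$ for all $y$.
By Lemma \ref{lem:mass} there is $A_0\ge2^{d+1}$ such that
\begin{equation}\label{eq:A0}
\Prob\Bigl(\min_{y\in S}\sup_{t\le s\le t+1}[X_s]_{Q_y}>A_0K\Bigr)\le e^{-Kk},
\end{equation}
provided that $t\ge1$, or that $X_0(w_y)\le A_*K$ for all $y\in S$.

From now until Section \ref{sec:glue}, we work on a torus $\T$ of side $L$ with
$\log K\le L\le\Lambda\log K$, over times at most $\Lambda\log K$.
Here $\Lambda$ is any fixed number, and only the required size of $K$ depends on it.
By Lemma \ref{lem:mass} there is $A_1\ge2^dA_0$ such that, if $[X_0]\le2^dA_0K$,
it is likely that $[X_t]\le A_1K$ at all these times.

\subsection{Mean field system}

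The mean field equation for a finite measure $u_t$ on $\T$ is
\begin{equation}\label{eq:mf}
\partial_tu=b*u-(m+a*u)\,u.
\end{equation}
It is well posed in total variation by the usual fixed point argument,
and the constant density $1$ is stationary.
We only consider solutions with $[u_0]\le A_1$.
The computation in Appendix \ref{app:apriori} gives
$\frac d{dt}u(w_y)\le Cu(w_y)-c\,u(w_y)^2$.
So $[u_t]\le C$ and $m+a*u_t\le C_0$ for all $t$, with a constant $C_0$.

\begin{lem}[Invasion]\label{lem:inv}
There are constants $T_0\ge1$ and $0<\alpha<\min(1,b(0))/4$ with the following
property. If $b*u_s(x)\ge\alpha$, then $b*u_{s+t}\ge2\alpha$ on $Q_x$
for all $t\in[T_0,2T_0]$.
\end{lem}

\begin{proof}
Take $s=0$ and $\varepsilon=(1-m)/4$. Let $G$ be the cube of radius $R$ about $x$.
Testing with $\mathbf 1_G$ shows that convolution by $b$ on $L^2(G)$ has top
eigenvalue $\lambda\ge(1-1/R)^d$. Fix $R\geq2$ so that $\lambda\ge m+2\varepsilon$.
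There is a nonnegative eigenfunction $f$. It is continuous on $G$,
and positive there because $b(0)>0$. Extend it by zero. Then $b*f\ge\lambda f$, so
\begin{equation}\label{eq:growth}
\frac d{dt}u_t(f)\ge\bigl(2\varepsilon-\sup_G a*u_t\bigr)u_t(f).
\end{equation}
Duhamel's formula gives $u_{t'+s}\ge e^{-C_0s}\frac{s^n}{n!}b^{*n}*u_{t'}$
for every $n$. Taking $n$ large in terms of $R$, we get
\begin{equation}\label{eq:crude}
b*u_{t'+s}\ge c\,e^{-C_0s}u_{t'}(G^1)\quad\text{on $Q_x$, for $s\ge1$.}
\end{equation}
Suppose that $a*u\le\varepsilon$ on $G\times[0,t-1]$.
Since $u_0(f)\ge c\alpha$, \eqref{eq:growth} and \eqref{eq:crude} give
$b*u_t\ge c\,e^{\varepsilon t}\alpha$ on $Q_x$.
This exceeds $2\alpha$ for $t\ge T_0$, where $T_0$ does not depend on $\alpha$.
Otherwise $u_{t'}(G^1)\ge\varepsilon/a(0)$ for some $t'\le t-1$.
Then \eqref{eq:crude} gives $b*u_t\ge c\,e^{-2C_0T_0}$ on $Q_x$,
and it remains to choose $\alpha$ small.
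\end{proof}

\begin{lem}[Convergence of the mean field flow]\label{lem:mf}
If every point of $\T$ is within distance $1$ of the set $\{b*u_0\ge\alpha\}$,
then $\|u_t-1\|_*\le CL^de^{-ct}$.
\end{lem}

\begin{proof}
Iterating Lemma \ref{lem:inv} gives $b*u_t\ge\alpha$ everywhere for $t\ge T_0$.
Write $u_t=s_t+v_t$, where $s_t=u_0\exp(-\int_0^t(m+a*u))$, so that
$[s_t]\le Ce^{-mt}$. The density $v$ solves $\partial_tv=b*u-(m+a*u)v$
with $v_0=0$. Hence $c\le v_t\le C$ for $t\ge T_0+1$.
With $g=v-1$ we have
\[
\partial_tv=b*v-v-v\,(a*g)+O(e^{-mt}).
\]
For $t\ge T_0+1$, the entropy $H=\int(v-1-\log v)$ is comparable to
$\|g\|_2^2$, and
\[
\frac{dH}{dt}=-\frac12\iint b(x-y)\frac{(v(x)-v(y))^2}{v(x)v(y)}\,dx\,dy
-\langle g,a*g\rangle+O(L^de^{-mt}).
\]
The double integral is at least $c\langle g,g-b*g\rangle$.
The term $\langle g,a*g\rangle$ is nonnegative by convexity, whatever its size.
So \eqref{eq:gap} gives $H'\le-cH+CL^de^{-mt}$, and therefore $H\le CL^de^{-ct}$.
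Finally, $\|u_t-1\|_*\le L^{d/2}\|g\|_2+s_t(\T)$.
\end{proof}

\subsection{Particle system}

We say that $\eta$ is \emph{alive at $x$} if $b*\eta(x)\ge\alpha K$.
It is \emph{admissible} on $\T$ if $[\eta]\le2^dA_0K$ and every point
is within distance $1$ of a point where $\eta$ is alive.
Put $\varepsilon_K=(\log K)^{-d-1}$.

\begin{prop}\label{prop:ps}
Let $[X_0]\le2^dA_0K$ and $T_0\le\tau\le\Lambda\log K$.
\begin{enumerate}
\item[(a)] It is likely that, for every $x$ at which $X_0$ is alive,
$X_\tau$ is alive on the cube of radius $\lfloor\tau/T_0\rfloor$ about $x$.
\item[(b)] If $X_0$ is admissible, it is likely that
$\|X_t/K-1\|_*\le\varepsilon_K$ for all $t\in[T_1,\tau]$,
where $T_1=C\log\log K$.
\end{enumerate}
\end{prop}

\begin{proof}
\proofstep{Finite-time approximation}
Start from any state with $[X_0]\le A_1K$, and stop when $[X_t]$ exceeds $A_1K$.
Let $\mu_t=X_t/K$ and let $u$ solve \eqref{eq:mf} with $u_0=\mu_0$.
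Let $M_t$ be the measure-valued martingale part of $\mu_t$.
For a test function $f$,
\[
\mu(f\,a*\mu)-u(f\,a*u)=(\mu-u)\bigl(f\,a*u+a*(f\mu)\bigr).
\]
The function on the right has Lipschitz norm at most $C\|f\|_{\rm Lip}$.
The exclusion of $y=x$ in \eqref{eq:rates} contributes a drift of norm $O(L^d/K)$.
By Gr\"onwall's lemma,
\[
\sup_{t\le T}\|\mu_t-u_t\|_*\le e^{CT}\Bigl(\sup_{t\le T}\|M_t\|_*+CL^d/K\Bigr).
\]
Partition $\T$ into cubes $I$ of side $h\asymp K^{-1/(4d)}$. Then
$\|M_t\|_*\le h|M_t|(\T)+\sum_I|M_t(I)|$.
Counting jumps gives $\E\sup_t|M_t|(\T)\le CTL^d$.
Doob's inequality gives $\E\sup_t|M_t(I)|\le C(T/K)^{1/2}$.
So for $T=O(\log\log K)$, it is likely that $\|\mu_t-u_t\|_*\le K^{-\gamma}$
up to the stopping time.

\proofstep{Iteration}
It is likely that the stopping never occurs.
For (a), cut $[0,\tau]$ into $\lfloor\tau/T_0\rfloor$ intervals with lengths in
$[T_0,2T_0]$, and restart the mean field flow at the beginning of each.
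By Lemma \ref{lem:inv}, the alive set gains its $1$-neighborhood each time.
For (b), choose $T_1$ so that the bound of Lemma \ref{lem:mf} is below
$\varepsilon_K/2$ for $t\ge T_1$. The claim then holds on $[T_1,2T_1]$.
In particular $X_{T_1}$ is admissible, and we restart from it.
Both arguments use $O(\log K)$ restarts, so a union bound concludes.
\end{proof}

\section{Coupling and complete convergence}\label{sec:coupling}

\subsection{Synchronous coupling}\label{sec:sync}

\begin{prop}\label{prop:sync}
There is a constant $C_1\ge2/m$ such that the following holds with
$\tau=C_1\log K$. If $X,X'$ start from admissible states on $\T$ and use
the same noise, it is likely that $|X_{\tau/2}-X'_{\tau/2}|(\T)\le K^{1/4}$.
\end{prop}

\begin{proof}
Put $\xi=X-X'$ and $\Delta=|\xi|(\T)$.
Let $\zeta$ be the first time after $T_1$ at which $X/K$ or $X'/K$ is farther than
$\varepsilon_K$ from $1$ in $\|\cdot\|_*$.
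By Proposition \ref{prop:ps}(b), it is likely that $\zeta>\tau/2$.
For $t\geq T_1$ define
\[
y(t)=\E[\Delta_t\mathbf 1_{t<\zeta}],\qquad
I(t)=\int_{T_1}^te^{-c_0(t-s)}y(s)\,ds,
\]
where $0<c_0<1$ is a lower bound in \eqref{eq:gap}.
Note that $y(T_1)\le CKL^d$.

\proofstep{Signed difference}
On $[T_1,\zeta)$ every death rate equals $1+O(\varepsilon_K)$.
The drift of $\xi(f)$ is therefore
\[
\xi(b*f)-\xi(f)-K^{-1}X(f\,a*\xi)+O(\varepsilon_K\Delta\|f\|_\infty)
=\xi(\mathcal Af)+O(\varepsilon_K\Delta\|f\|_{\rm Lip}),
\]
where $\mathcal Af=b*f-f-a*f$. Also, $\xi$ jumps at total rate at most $C\Delta$.
By \eqref{eq:gap}, $S_t=e^{t\mathcal A}$ has norm at most $e^{-c_0t}$ on $L^2(\T)$.
We have
\[
S_tf=e^{-t}f+\int_0^te^{-(t-s)}(b-a)*S_sf\,ds,\qquad
\|(b-a)*g\|_{\rm Lip}\le C\|g\|_2 .
\]
Hence $\|S_tf\|_{\rm Lip}\le Ce^{-c_0t}$ when $f$ is a translate of $a$ or $b$.
Apply It\^o's formula to $s\mapsto\xi_s(S_{t-s}f)$, bound the martingale in $L^2$,
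and integrate over the translates. This gives
\begin{equation}\label{eq:signed}
\E\bigl[(\|a*\xi_t\|_1+\|b*\xi_t\|_1)\mathbf 1_{t<\zeta}\bigr]
\le CL^d\bigl(KL^de^{-c_0(t-T_1)}+\varepsilon_KI(t)+I(t)^{1/2}\bigr).
\end{equation}

\proofstep{Number of disagreements}
Unmatched individuals die at rate at least $m$. New ones appear at rate at most
\[
\|b*\xi\|_1+K^{-1}X(|a*\xi|)\le\|b*\xi\|_1+\|a*\xi\|_1+C\varepsilon_K\Delta .
\]
We insert \eqref{eq:signed}, use $L^d\varepsilon_K\to0$, and apply Young's
inequality to $L^dI^{1/2}$. The result is
\[
y'\le-\frac m2y+\frac{mc_0}8I+CL^{2d}\bigl(1+Ke^{-c_0(t-T_1)}\bigr),
\qquad I'=y-c_0I.
\]
Gr\"onwall's lemma for $y+mI/4$ gives $y(t)\le CL^{2d}(1+Ke^{-c(t-T_1)})$.
For $C_1$ large, $y(\tau/2)\le CL^{2d}$. Markov's inequality concludes.
\end{proof}

\subsection{From few disagreements to none}\label{sec:girs}

Keep $\tau=C_1\log K$ and put $r=\lceil C_2\tau\rceil$.
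We choose the constant $C_2\ge4$ so large that $r\geq6\log K$ and that
\eqref{eq:speed} is at most $1/K$ whenever
\[
A=A_1,\qquad t=\tau,\qquad\rho\ge r/2-2,\qquad\mathrm{vol}(U^\rho)\le K.
\]

\begin{prop}\label{prop:exact}
Let $\eta,\eta'$ be admissible on $\T$. There is a coupling of two noises such that,
for the processes they drive from $\eta$ and $\eta'$, the following is likely:
$X_\tau=X'_\tau$, and the two noises coincide outside the $r$-neighborhood in $\T$
of the support of $\eta-\eta'$.
\end{prop}

\begin{proof}
\proofstep{Imitation}
Let $X$ be driven by a noise $\omega$. We construct a process $\tilde X$ started
from $\eta'$ and driven by a modification $\tilde\omega$ of $\omega$.
Nothing is modified before $\tau/2$.
If there are at most $K^{1/4}$ disagreements at that time, we then modify
$\omega$ until $\tau$, or until $\|X/K-1\|_*$ exceeds $\varepsilon_K$.

Let $\lambda$ and $\tilde\lambda$ be the current birth rates of $X$ and $\tilde X$
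at $x$. A point of $\omega$ at $x$ with height $h$ receives the new height
\[
h\tilde\lambda/\lambda\quad\text{if }h\le\lambda,\qquad
h+\tilde\lambda-\lambda\quad\text{if }h>\lambda .
\]
The clocks of common individuals are changed in the same way, with death rates in
place of birth rates. The two processes now have the same births, and common
individuals die together. So no disagreement is created, and the old ones
disappear at rate at least $m$.

Since $K^{1/4}e^{-m\tau/2}\le K^{-3/4}$, Propositions \ref{prop:ps}(b) and
\ref{prop:sync} show that $X_\tau=\tilde X_\tau$ is likely.
The noise is changed only within distance $1$ of the disagreements present
at time $\tau/2$. By Lemma \ref{lem:speed}, it is likely that these lie within
distance $r-1$ of the support of $\eta-\eta'$.

\proofstep{Change of measure}
The predictable intensity of $\tilde\omega$ is $\lambda/\tilde\lambda$ below the
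height $\tilde\lambda$, and $1$ above it. We have
\[
\lambda\log(\lambda/\tilde\lambda)-\lambda+\tilde\lambda
\le(\lambda-\tilde\lambda)^2/\tilde\lambda .
\]
During the modification, birth rates are at least $K/2$ and death rates are
at least $m$. Put $\xi=X-\tilde X$. By Girsanov's theorem for point processes and
the data processing inequality, the relative entropy of the law of $\tilde\omega$
with respect to that of a standard noise is at most
\[
\E\int\Bigl(\frac2K\|b*\xi_t\|_2^2+\frac1{mK^2}X_t\bigl((a*\xi_t)^2\bigr)\Bigr)dt
\le C\tau K^{-1/2}.
\]
Here the integral runs over the period of modification, during which
$|\xi_t|(\T)\le K^{1/4}$ and $[X_t]\le CK$.
By Pinsker's inequality, a maximal coupling provides a standard noise $\omega'$
for which $\omega'=\tilde\omega$ is likely. The pair $(\omega,\omega')$
has the required properties.
\end{proof}

\subsection{From tori to the whole space}\label{sec:glue}

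\paragraph{The coupling.}
Cut time into \emph{steps} $j=0,1,\dots$ of length $\tau$. Cut space into
\emph{cells} $r(z+[0,1)^d)$, which we identify with $z\in\Z^d$.
Let $z^+$ be the cube formed by $z$ and its neighbors.
Put $\ell_0=4d+4$ and $L_0=(d+1)\ell_0$.
In step $j$, divide space into cubic \emph{tiles} of $L_0$ cells per side,
shifted by $j\ell_0(1,\dots,1)$ cells.

Given two states at the beginning of a step, we draw a pair of noises in each
tile, independently for different tiles. If the two restrictions to the tile
are admissible and different, we use the pair of Proposition \ref{prop:exact}.
Otherwise we use the same noise twice.
Each copy $X,X'$ is then run on $\R^d$ with its own noise.
Given the past of both copies at the beginning of a step, each of them
evolves according to $P_t$.

\paragraph{Failures.}
We list the possible failures at a cell $z$ in a given step.
Here $B$ is either $z^+$ or the tile of $z$, and $X^B$ is restarted at the
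beginning of the step.
\begin{enumerate}
\item[(F1)] $[X_t]_z>A_0K$ at some time of the step.
\item[(F2)] Initially $[X]_B\le A_0K$, but $[X^B]$ exceeds $A_1K$ or
the conclusion of Proposition \ref{prop:ps}(a) fails for $X^B$.
\item[(F3)] $X$ and $X^B$ differ at distance at least $r/2$ from $\partial B$,
before $[X]_B$ exceeds $A_0K$ or $[X^B]$ exceeds $A_1K$.
\item[(F4)] Both restrictions to the tile are admissible, but the conclusion
of Proposition \ref{prop:exact} fails.
\end{enumerate}
Put $M=(d+2)(L_0+1)$. Choose a constant integer $J_0$ with
$J_0\lfloor\tau/T_0\rfloor\ge(M+1)r$.
A \emph{round} consists of $J=J_0+d+1$ consecutive steps.
A \emph{site} is a pair $(z,n)$ formed by a cell and a round.
It is \emph{alive for $X$} if $X$ is alive at the center of $z$ when round $n$ begins.
It is \emph{$X$-bad} if one of (F1)--(F3) occurs for $X$ during round $n$,
within $2M$ cells of $z$. It is \emph{bad} if it is $X$-bad or $X'$-bad,
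or if (F4) occurs in the same range.

\begin{lem}\label{lem:round}
If $(z,n)$ is alive for $X$ and not $X$-bad, then $(z',n+1)$ is alive for $X$
whenever $|z'-z|\le1$. If $(z,n)$ is alive for both copies and not bad,
then $X=X'$ on $z$ at the end of the round.
\end{lem}

\begin{proof}
Compare $X$ with its torus versions on cubes of the form $y^+$.
In the absence of (F1)--(F3), the alive set expands by $\lfloor\tau/T_0\rfloor$
in each step. From the end of the first $J_0$ steps on, at each step time,
it contains the cube of radius $(M+1)r$ about the center of $z$.
This proves the first claim. It also shows that, in the last $d+1$ steps,
all tiles within $M$ cells of $z$ are admissible for both copies.

Suppose that a cell $y$ in this range carries a disagreement at the end of one of
these steps, say step $j$. If $y$ did not touch the boundary of its tile $B$,
we would have $X=X^B=X'^B=X'$ on $y$. So some coordinate of $y$ is congruent to
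$j\ell_0$ or $j\ell_0-1$ modulo $L_0$.

On $y$, both copies agree with their torus versions on $y^+$.
Hence their initial states or their noises differ in $y^+$.
By Proposition \ref{prop:exact}, some cell $y'$ carried a disagreement at the
beginning of the step, where $|y'-y|\le L_0+1$ and $y'$ is within distance $2$
of $y$ modulo $L_0\Z^d$.

Start from $y=z$ and repeat this argument through the last $d+1$ steps.
For each of $d+1$ consecutive values of $j$, some coordinate of $z$ lies within
$2d+1$ of $j\ell_0$ modulo $L_0$. These $d+1$ intervals are disjoint,
whereas $z$ has only $d$ coordinates. This is a contradiction.
\end{proof}

In the next lemma we disregard a failure (F1) in the very first step of a copy,
unless its initial state satisfies $\eta(w_y)\le A_*K$ at all integer points $y$
within distance $1$ of the cell. No disregarded failure will occur in the applications.

\begin{lem}\label{lem:sparse}
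For every finite set $S$ of sites, the probability that all of them are bad
is at most $K^{-\gamma|S|}$.
\end{lem}

\begin{proof}
Record for each site the copy, the type of failure, the choice of $B$,
the step within the round, and the relative position of the failing cell.
There are at most $C^{|S|}$ possible records.
For each of them, at least $|S|/C$ sites share the same data and are such that
the cubes attached to simultaneous failures are disjoint.

Consider $k$ simultaneous failures among these. For (F2) and (F4), condition on the
beginning of the step. The failures are then independent, each with probability at
most $K^{-\gamma}$. For (F3), Lemma \ref{lem:speed} gives the bound $K^{-k}$
under the same conditioning.

For (F1), condition on the beginning of the previous step, or on the initial state
if there is none. Choose an integer point and a unit time interval for each
failure. There are at most $(Cr^d\tau)^k$ choices, and some interval is chosen
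at least $k/(\tau+1)$ times. By \eqref{eq:A0}, the probability is at most
$(Cr^d\tau)^ke^{-Kk/(\tau+1)}\le K^{-k}$.

Since $J\ge2$, these conditional bounds multiply over the rounds.
Thus the probability is at most $C^{|S|}K^{-\gamma|S|/C}$.
\end{proof}

A \emph{path} is a sequence of sites in $\Z^d\times\Z$ with consecutive terms at
distance at most $1$. A path with $\ell$ terms is \emph{$\theta$-dense} in a set
if it visits at least $\theta\ell$ distinct sites of that set.
We sum the bound of Lemma \ref{lem:sparse} over paths and over their subsets.
For each fixed $\theta$, all large $K$ and all $\ell\ge1$, this gives
\begin{equation}\label{eq:dense}
\Prob\left(\begin{array}{c}\text{some path from a given site, with at least $\ell$ terms,}\\
\text{is $\theta$-dense in bad sites}\end{array}\right)\le2^{-\ell}.
\end{equation}
The \emph{cone} of $o=(z_0,n_0)$ is the set $\{(z,n):|z-z_0|\le n-n_0\}$.
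The following contour lemma is proved in Appendix \ref{app:contour}.

\begin{lem}\label{lem:contour}
There is $\theta_0\in(0,1)$ with the following property.
Let $o=(z_0,n_0)$ be alive for $X$. Let $(y,n)$ be a site that is not alive for $X$,
with $n-n_0\ge4$ and $|y-z_0|\le(n-n_0)/8$.
Then some path starting at $o$ or at $(y,n)$ is $\theta_0$-dense in the $X$-bad
sites that lie in the cone of $o$ and in rounds before $n$.
\end{lem}

We say that $X$ is \emph{established at $o$} if $o$ is alive for $X$ and no path
from $o$ is $\theta_0$-dense in the $X$-bad sites of the cone of $o$.

We allow a well populated copy to start at round $0$ or at round $1$.
Before it starts, we declare all sites alive for it and free of its failures.
The first claim of Lemma \ref{lem:round} remains true.
By \eqref{eq:dense}, such a copy is established at $(z,-N)$ outside an event of
probability $2^{-N}$.

\begin{prop}\label{prop:agree}
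Fix a cell $z$. Let $o$ be a fixed site in a round at least $1$, or let
$o=(z,-N)$ if $X$ starts well populated. Choose $o'$ for $X'$ in the same way.
For all large $N$, the probability that $X$ is established at $o$,
that $X'$ is established at $o'$, and that they differ on $z$ when round $N$ begins,
is at most $Ce^{-cN}$. If $o=o'=(z,-N)$, this is uniform in $z$.
\end{prop}

\begin{proof}
\proofstep{Tracing the disagreement}
Put $z_{JN}=z$. Given a cell $z_j$ with a disagreement at time $j\tau$,
let $z_{j-1}$ be a nearest cell with a disagreement at time $(j-1)\tau$.
It exists, because equal states receive equal noises.
Let $R=|z_j-z_{j-1}|-L_0-1$, and suppose $R\ge1$.
The states, hence the noises, then agree in the cube $B$ of radius $R$ cells
about $z_j$. So one of the copies differs on $z_j$ from its torus version on $B$.

Given the past at time $(j-2)\tau$, this has probability at most $K^{-R}$
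once $R$ exceeds a constant $R_0$. Indeed, take $A=cR$ with $c$ so small that
$CA\tau\le Rr/2$ in \eqref{eq:speed}. Apply Lemma \ref{lem:mass} first to the copy
and then to its torus version. Both stay below $AK$ on $B$, outside an event of
probability $C(Rr)^d\tau e^{-cRK}$. Lemma \ref{lem:speed} bounds the remaining
probability by $CRK(Rr)^de^{-Rr/2}$, and $r\ge6\log K$.

Put $e_j=R$ if $R\ge R_0$, and $e_j=0$ otherwise.
Consider the last $JN'$ steps, where $N'\le N/4$ will be chosen below.
Multiplying over the even or over the odd steps, we see that a prescribed sequence
of cells has probability at most $K^{-\sum e_j/2}$.
Given $z_j$ and $e_j$, there are at most $C(1+e_j)^d$ choices of $z_{j-1}$.
Summing over sequences gives
\[
\Prob\Bigl(\sum e_j\ge JN'\Bigr)\le(CK^{-1/4})^{JN'}\le e^{-N'}.
\]
Outside this event, $\sum|z_j-z_{j-1}|\le C_3N'$ for a constant $C_3\ge1$.
Choose $N'=\lfloor N/(32C_3)\rfloor$. For large $N$, the sites
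$x_n=(z_{J(n+1)},n)$ with $N-N'\le n<N$ then satisfy the geometric conditions of
Lemma \ref{lem:contour}, for both $o$ and $o'$.

\proofstep{Collecting bad sites}
By Lemma \ref{lem:round}, each $x_n$ is bad, or is not alive for one of the copies.
In the second case, that copy is established, so Lemma \ref{lem:contour} gives a
path starting at $x_n$. If this path has $\ell$ terms, it visits at least
$\theta_0\ell$ bad sites in the rounds $n-\ell,\dots,n-1$.

Start from $n=N-1$. In the first case, collect $x_n$ and pass to $n-1$.
In the second, go along the path and back, collect its bad sites,
and pass to $n-\ell-1$. Stop when $n<N-N'$, and let $D\ge N'$ be the total decrease
of $n$. We have collected at least $\theta_0D/2$ distinct bad sites.
They lie on a single path from $(z,N)$ with at most $CN'+2D\le CD$ terms.
Now \eqref{eq:dense}, with a smaller constant $\theta$, concludes.
\end{proof}

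\subsection{Complete convergence}\label{sec:proofs}

Let $T=J\tau$ be the duration of a round. Let $\mathcal S_A$ be the set of $\eta$
that have an individual in $[-A,A]^d$ and satisfy $\int e^{-|x|/2}\eta(dx)\le A$.
Every nonempty state belongs to some $\mathcal S_A$.
The next lemma is proved in Appendix \ref{app:seed}.

\begin{lem}\label{lem:seed}
For every $A$ there is $q=q(A,K)>0$ with the following property.
If $X_0\in\mathcal S_A$, then with probability at least $q$ the state $X_T$
is alive at the center of the cell $0$, and $X_T(w_y)\le A_*K$ for all
$|y|\le(2M+3)r$.
\end{lem}

We also need to propagate local convergence in time.
Suppose that under $\mu$ and $\mu'$ the variables $\eta(w_y)$ have exponential tails,
uniformly in $y$. Then, uniformly in $s\in[0,T]$,
\begin{equation}\label{eq:local}
\|\mu P_s-\mu'P_s\|_U\le\|\mu-\mu'\|_{U^R}+C'e^{-c'R},
\end{equation}
where $c',C'$ depend on $K$, $U$ and the tail bounds.
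To see this, couple the initial states maximally on $U^R$ and use the same noise.
Then apply Lemmas \ref{lem:mass} and \ref{lem:speed} with $A$ a small multiple of $R$.
By Lemma \ref{lem:mass}, the tail condition holds uniformly for all laws
$\delta_\eta P_t$ with $t\ge1$, and for their local limits.

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
\proofstep{Existence}
Let $\eta$ be well populated and put $\mu_N=\delta_\eta P_{NT}$.
Start two copies from $\eta$, at rounds $0$ and $1$.
Proposition \ref{prop:agree} gives
\[
\|\mu_N-\mu_{N-1}\|_z\le Ce^{-cN}
\]
for each cell $z$. As all these bounds come from one coupling,
they add up over finite unions of cells.
So $\mu_N$ converges locally in total variation, exponentially fast,
to a law $\mu_\infty$. The tail bounds show that $\mu_\infty$ is carried by
$\mathcal X$, and \eqref{eq:local} gives $\mu_\infty P_T=\mu_\infty$.

By Lemma \ref{lem:contour} and \eqref{eq:dense}, the site $(0,N)$ is alive with
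probability at least $1/2-2^{-N}$. Hence $\mu_\infty\ne\delta_\emptyset$.
Fix one such $\mu_\infty$, and let $\nu$ be this law conditioned to be nonempty.
Since $\delta_\emptyset$ is invariant, $\nu P_T=\nu$.

\proofstep{Establishment or local extinction}
For a copy $X$ with any initial state, let $E$ be the event that it is established
at some site in a round at least $1$. Suppose $X_{nT}\in\mathcal S_A$.
By Lemma \ref{lem:seed}, and by \eqref{eq:dense} applied from time $(n+1)T$,
the copy is established at $(0,n+1)$ with conditional probability at least $q/2$.
Here we use that the cone of this site contains no other site of round $n+1$.

By L\'evy's zero-one law, $E$ occurs almost surely on the event that
$X_{nT}\in\mathcal S_A$ infinitely often.
By Lemma \ref{lem:mass}, the variables $\int e^{-|x|/2}X_{nT}(dx)$, $n\geq1$,
are tight. Letting $A\to\infty$, we obtain for every bounded $U$
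\begin{equation}\label{eq:ext}
\Prob\bigl(E^c,\ X_{nT}(U)\ge1\bigr)\longrightarrow0.
\end{equation}
Also $\Prob(E)>0$ if $X_0\ne\emptyset$.
If $X_0$ has law $\nu$, the Poincar\'e recurrence theorem gives $\Prob(E)=1$.

\proofstep{Convergence along rounds}
Start $X$ from $\eta$ and $X'$ from $\nu$.
Apply Proposition \ref{prop:agree} to each of the countably many pairs $o,o'$.
This gives
\begin{equation}\label{eq:meet}
\Prob\bigl(E,\ X_{NT}\ne X'_{NT}\text{ on }U\bigr)\longrightarrow0.
\end{equation}
For $\nu$-almost every $\eta$ we have $\Prob(E)=1$, and hence
$\|\delta_\eta P_{NT}-\nu\|_U\to0$.

For general $\eta$, approximate $E$ by an event $E_k$ determined by the first $k$
rounds. Since $X'_{kT}$ has law $\nu$, the Markov property and the previous sentence
show that the law of $X'_{NT}$ on the event $E_k$ converges locally in total
variation to $\Prob(E_k)\nu$. Together with \eqref{eq:ext} and \eqref{eq:meet},
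this proves Theorem \ref{thm:2} along the times $NT$, with $p(\eta)=\Prob(E)$.

If $\eta$ is well populated, we can take $o=(z,-N)$ in Proposition \ref{prop:agree}.
So $\mu_\infty=\nu$ for every such $\eta$.

\proofstep{Conclusion}
Every $P_T$-invariant law is now a mixture of $\nu$ and $\delta_\emptyset$.
For $s\le T$, the law $\nu P_s$ is $P_T$-invariant. It does not charge $\emptyset$,
because $\emptyset$ is absorbing and $\nu P_T=\nu$. So $\nu P_s=\nu$.
The translates of $\nu$ equal $\nu$ for the same reason.

Finally, \eqref{eq:local} extends the convergence to all times.
Taking $R=N$ in \eqref{eq:local} preserves the exponential rate
from well populated states.
\end{proof}

\appendix

\section{A priori estimates and construction}\label{app:apriori}

\begin{proof}[Proof of Lemma \ref{lem:mass} on a torus]
Put $w=\sum_{y\in S}w_y$ and $V=\eta(w)$. Then $w\le C$, $\int w\le Ck$,
and $w$ varies by a bounded factor on each $Q_x$.
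Partition the torus into small cubes $I$ on which $a(x-y)\ge a(0)/2$.
By Cauchy--Schwarz,
\[
\eta(w\,a*\eta)\ge c\sum_I(\sup_Iw)\,\eta(I)^2\ge cV^2/k.
\]
The generator $\mathcal L$ therefore satisfies
\[
\mathcal Le^V\le e^V\bigl(CV-cV^2/(Kk)\bigr).
\]
The right side is bounded above. By localization, $\psi(t)=\log\E e^{V_t}$ is finite
and the corresponding inequality holds for expectations.
Let $v=\E[V_te^{V_t}]/\E e^{V_t}$. Jensen's inequality gives $v\ge\psi$ and
$\psi'\le Cv-cv^2/(Kk)$. Thus $\psi'\le-c\psi^2/(Kk)$ whenever $\psi\ge CKk$.
It follows that $\psi(t)\le CKk+\mathbf 1_{t<1}V_0$.

Let $\hat V_s$ be $V_t$ plus the total weight of the births in $[t,s]$.
For $C$ large, $\exp(e^{-C(s-t)}\hat V_s)$ is a supermartingale.
On the event in the lemma, $\hat V_{t+1}\ge k\lambda$.
Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
Let
\[
W=\int_{U^\rho}e^{-\mathrm{dist}(x,U)}\,|Y-Y'|(dx),\qquad
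p_0=AK\,\mathrm{vol}(U^\rho)\,e^{-\rho}.
\]
In $U^\rho$, unmatched births occur at rate at most $b*|Y-Y'|$.
A common individual becomes unmatched at rate at most $K^{-1}a*|Y-Y'|$.
Before $\zeta$, a disagreement at $y$ therefore contributes at most
$CAe^{-\mathrm{dist}(y,U)}$ to the drift of $W$.
There are at most $CAK\,\mathrm{vol}(U^\rho)$ disagreements in
$U^{\rho+1}\setminus U^\rho$. So the drift of $W$ is at most $CA(W+p_0)$.

Stop $e^{-CAt}(W+p_0)$ at $\zeta$ or at the first disagreement in $U$.
This is a nonnegative supermartingale started from $p_0$,
and $W\ge1$ at such a disagreement. The bound \eqref{eq:speed} follows.
For disjoint sets $U^\rho$, these supermartingales have finite variation and no
common jumps. Their product is then a supermartingale, which proves the last claim.
\end{proof}

\paragraph{Construction on $\R^d$.}
Let $X_0\in\mathcal X$, $B_R=[-R,R)^d$ and $t>0$.
By Lemma \ref{lem:mass}, $[X^{B_R}]\le R^{3/4}$ up to time $t$, outside events
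whose probabilities are summable in $R$.
By Lemma \ref{lem:speed} and Borel--Cantelli, $X^{B_R}$ and $X^{B_{R+1}}$ agree on
$B_{R/2}$ up to time $t$ for all large $R$.
Their limit $X$ obeys the rules of Section \ref{sec:main}.
The exponential moment bounds above pass to the limit by Fatou's lemma.
Thus Lemma \ref{lem:mass} holds on $\R^d$, and $X_s(Q_x)=O(|x|^{1/2})$ locally
uniformly in $s$. Lemma \ref{lem:speed} gives pathwise uniqueness among solutions
with this growth. The Markov property follows.

\section{The contour lemma}\label{app:contour}

\begin{proof}[Proof of Lemma \ref{lem:contour}]
This is the planar contour argument of \cite{D84}.
Put $s=n-n_0$ and $h=|y-z_0|$. Choose an injective $\pi:\Z\to\Z^d$ with
$|\pi(i+1)-\pi(i)|=1$, $\pi(0)=z_0$ and $\pi(h)=y$.
Choose integers with $p+q=s$ and $p-q\in\{2h,2h+1\}$.
Then $p,q\ge s/4$ and $p-q\le s/2$. The map
\[
(i,j)\longmapsto\bigl(\pi(\lfloor(i-j)/2\rfloor),\,n_0+i+j\bigr)
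\]
embeds the rectangle $\{0,\dots,p\}\times\{0,\dots,q\}$ in the cone of $o$.
It sends neighbors to neighbors, $(0,0)$ to $o$, and $(p,q)$ to $(y,n)$.

Let $\mathcal C$ be the set reached from $(0,0)$ by north and east steps out of
vertices that are not $X$-bad. By Lemma \ref{lem:round} its sites are alive,
so $(p,q)\notin\mathcal C$. The boundary of $\mathcal C$ therefore contains a
self-avoiding dual path from the left or top side to the bottom or right side,
with $\mathcal C$ on its right. Let $\ell$ be its length, and let $\ell_+$ be its
number of south or east steps. Each such step crosses an edge issued from
an $X$-bad vertex.

If the path goes from left to bottom, or from top to right, then $\ell_+\ge\ell/2$.
It lies within distance $\ell$ of $(0,0)$ in the first case, and of $(p,q)$
in the second. If it joins opposite sides, then $\ell_+\ge s/4$ and
$\ell\le2\ell_++s/2\le4\ell_+$. It then lies within distance $4\ell$ of $(p,q)$.

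In all cases it passes along at least $\ell/8$ distinct $X$-bad vertices.
These lie on a lattice path with at most $C\ell$ terms starting from the
relevant corner.
\end{proof}

\section{Growth from one individual}\label{app:seed}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
Let $x_0$ be an individual in $[-A,A]^d$, and let $x_*$ be the center of the cell $0$.
We prescribe a chain of births in small balls, during successive time intervals
of $[0,T]$. Each ball is so close to the previous one that $b\ge b(0)/2$ between them.
The chain first goes from $x_0$ to $x_*$ along a segment, with steps of fixed size.
It then places $\lceil2\alpha K/b(0)\rceil$ individuals so near $x_*$ that each
contributes at least $b(0)/2$ to $b*X(x_*)$.
Its size is at most some $n=n(A,K)$. Together with $x_0$, it gives each $w_y$
a mass at most $K+C\leq A_*K-1$.

Let $G=[-R,R]^d$ contain the chain, and let $H\ge b(0)$.
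Consider the following event for the noise in $G$ during $[0,T]$.
\begin{itemize}
\item The birth points of height at most $H$ are exactly one in each prescribed
ball and time interval, and their heights are below $b(0)/2$.
\item The clocks of these points and of $x_0$ have no point of height at most $H$.
\item The clock of every other initial individual in $G$ has a point of height
at most $m$.
\end{itemize}
There are at most $Ae^{R/2}$ initial individuals in $G$.
So this event has probability bounded below in terms of $A,K,R,H$.
We condition on it, which leaves the noise outside $G$ unchanged.

Let $V$ be the sum of $e^{-|x|/2}$ over the initial individuals, the chain,
and all births outside $G$ so far. As long as the rates in $G$ stay below $H$,
there is no other birth, and $V$ has drift at most $CV$.
Up to that time, $V\le A':=2(A+n)e^{CT}$ with conditional probability at least $1/2$.

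The number $A'$ does not depend on $R$ or $H$.
Choose $R$ so that $A'e^{(2M+3)r-R/2}\le1$.
Then choose $H$ above all rates in $G$ that are compatible with $V\le A'$.
On the resulting event the rates in $G$ never exceed $H$.
At time $T$, the population in $G$ consists of $x_0$ and the chain.
The individuals outside $G$ contribute at most $1$ to $X_T(w_y)$ for
$|y|\le(2M+3)r$. Both conclusions follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik.
The non-local Fisher--KPP equation: travelling waves and steady states.
\emph{Nonlinearity} 22 (2009).
\bibitem{BCCGO} M. Birkner, A. Callegaro, J. \v Cern\'y, N. Gantert, P. Oswald.
Survival and complete convergence for a branching annihilating random walk.
\emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{BD} M. Birkner, A. Depperschmidt.
Survival and complete convergence for a spatial branching system with local regulation.
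\emph{Ann. Appl. Probab.} 17 (2007).
\bibitem{BP} B. Bolker, S. Pacala.
Using moment equations to understand stochastically driven spatial pattern formation
in ecological systems. \emph{Theor. Popul. Biol.} 52 (1997).
\bibitem{CLRW} F. Chen, Y. Lin, Z. Ren, S. Wang.
Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics.
arXiv:2307.02168.
\bibitem{D84} R. Durrett. Oriented percolation in two dimensions.
\emph{Ann. Probab.} 12 (1984).
\bibitem{D92} R. Durrett. Multicolor particle systems with large threshold and range.
\emph{J. Theoret. Probab.} 5 (1992).
\bibitem{E} A. Etheridge. Survival and extinction in a locally regulated population.
\emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{FM} N. Fournier, S. M\'el\'eard.
A microscopic probabilistic description of a locally regulated population and
macroscopic approximations. \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{GK} N. Garcia, T. Kurtz.
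Spatial birth and death processes as solutions of stochastic equations.
\emph{ALEA} 1 (2006).
\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller.
Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps.
arXiv:2606.28009.
\bibitem{HR} F. Hamel, L. Ryzhik.
On the nonlocal Fisher--KPP equation: steady states, spreading speed and global bounds.
\emph{Nonlinearity} 27 (2014).
\bibitem{HW} M. Hutzenthaler, A. Wakolbinger.
Ergodic behavior of locally regulated branching populations.
\emph{Ann. Appl. Probab.} 17 (2007).
\bibitem{JR} P.-E. Jabin, G. Raoul. On selection dynamics for competitive interactions.
\emph{J. Math. Biol.} 63 (2011).
\bibitem{KKO} Y. Kondratiev, T. Kuna, N. Ohlerich.
Spectral gap for Glauber type dynamics for a special class of potentials.
\emph{Electron. J. Probab.} 18 (2013).
\bibitem{MP} P. Maillard, S. Penington.
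Branching random walk with non-local competition.
\emph{J. London Math. Soc.} 109 (2024).
\bibitem{PLH} S. Pigolotti, C. L\'opez, E. Hern\'andez-Garc\'ia.
Species clustering in competitive Lotka--Volterra models.
\emph{Phys. Rev. Lett.} 98 (2007).
\bibitem{RW} P. Ren, F.-Y. Wang.
Exponential convergence in entropy and Wasserstein for McKean--Vlasov SDEs.
\emph{Nonlinear Anal.} 206 (2021).
\end{thebibliography}

\end{document}
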